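\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathfrak H}
\newcommand{\ca}{\mathfrak a}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf Percolation crossing densities and second-order modular forms:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diamantis and Kleban \cite{DK} proved that the three percolation crossing
densities of \cite{SKZ} are weakly holomorphic second-order modular forms of
weight $0$ on $\Gamma(2)$, and found their leading powers at the cusps. We
derive this theorem in full from one first-order differential equation, using
neither a known second-order transformation law nor hypergeometric connection
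formulas. The same equation gives (i) the expression of the densities through
Cardy's and Watts' probabilities and (ii) their characterization by
transformation laws. The statement of (ii) needs some corrections, which we
supply.
\end{abstract}

\section{Introduction}

For critical percolation on a rectangle of aspect ratio $r$, Cardy \cite{C}
found the probability $\Pi_h$ of a horizontal crossing, and Watts \cite{W} the
probability $\Pi_{h\bar v}$ of a horizontal crossing with no vertical one.
Kleban \cite{K} and Kleban and Zagier \cite{KZ} showed that, in the variable
$z=ir$, the derivative of the first is a modular form. The derivative of the
second is a \emph{second-order} modular form: its failure to be modular is
itself modular.

Simmons, Kleban and Ziff \cite{SKZ} later computed three densities
$\pi_h^{\bar b}$, $\pi_h^b$ and $\nu_h$ for crossings between two given
boundary points. The main theorem of Diamantis and Kleban
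\cite[Theorem 3.1]{DK} says that these too give second-order forms, and lists
their first powers of $q$ at three cusps. Their proof is the only one we know
of. It differentiates the double integrals of \cite{SKZ} to express the
densities through $\Pi_h'$ and $\Pi_{h\bar v}'$, carries the transformation
law of $\Pi'_{h\bar v}$ over from \cite{KZ}, and then treats the cusps with
the connection formulas for ${}_2F_1$.

Lemma \ref{three} replaces all of these ingredients. The hypergeometric
function in the densities solves an inhomogeneous linear equation of first
order. The solutions form an affine line on which $\Gamma(2)$ acts, and this
is the second-order transformation law. Each of the three cusps singles out one
solution, given there by a power series. The leading powers follow from the
fact that these three solutions are distinct, which comes down to comparing
two signs. The result is Theorem \ref{main}, which is the theorem of
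\cite{DK} with no change in the statement.

Proposition \ref{watts} recovers from the same lemma the formulas for the
densities in terms of $\Pi'_{h\bar v}/\Pi'_h$. It is not needed for Theorem
\ref{main}.

Theorems \ref{ThmF} and \ref{ThmP} are the uniqueness theorems of \cite{DK},
proved without Eisenstein series or dimension formulas. Here we do change the
statements, by adding a growth condition and correcting the normalizations.
Remarks \ref{growth} and \ref{constants} show that the changes are necessary.
All references to \cite{DK} are to the arXiv text; we have not compared it
with the journal version.

The differential equation is not new. It appears in \cite{SKZ}, where it
serves to integrate the densities, and so do the formulas below for
$p_{\bar b}+n$ and $p_{\bar b}+p_b$. That a modular form times the integral of
a weight $2$ form has second-order behavior is the observation of
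\cite{K,KZ}; for a general treatment through reducible representations see
\cite{MR}. Proving uniqueness by dividing by a form without zeros is a
standard device, used in \cite{KZ}. What we add is the argument with the three
distinguished solutions, and the corrections just mentioned.

\section{Crossing probabilities}

Let $\HH$ be the upper half-plane, and write $q^s=e^{2\pi isz}$,
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $U=ST$.
Every cusp is $\Gamma(2)$-equivalent to exactly one of $\ca=\infty,0,-1$, for
which we take the scaling matrices $\sigma_\ca=I,U,U^2$. The elements
\[
g_1=T^2,\qquad
g_2=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)=UT^{-2}U^{-1},
\qquad g_3=g_2^{-1}g_1=-U^2T^{-2}U^{-2}
\]
of $\Gamma(2)$ preserve $D_\infty$, $D_0$, $D_{-1}$ respectively, where
$D_\ca=\sigma_\ca\{\im z>Y\}$ and $Y$ is large. Up to sign, $g_1$ and $g_2$
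generate $\Gamma(2)$.

We need the following classical facts (see \cite{R}). If
$\eta(z)=q^{1/24}\prod_{m\ge1}(1-q^m)$, then $\eta^4$ has weight $2$ on
$\mathrm{SL}_2(\mathbb Z)$, with the character $\chi$ given by
$\chi(T)=e^{\pi i/3}$ and $\chi(S)=-1$. The modular function
$\lambda=16q^{1/2}-128q+\cdots$ is $\Gamma(2)$-invariant, maps the imaginary
axis onto $(0,1)$, and satisfies
\begin{equation}\label{lam}
\lambda\circ S=1-\lambda,\qquad \lambda\circ U=\frac1{1-\lambda},\qquad
\lambda\circ U^2=1-\frac1\lambda .
\end{equation}
With $g(z)=\eta(z/2)^8\eta(2z)^8/\eta(z)^{16}$, the product formulas for
$\lambda$ and $\lambda'=d\lambda/dz$ give
\begin{equation}\label{g}
\lambda(1-\lambda)=16g^3,\qquad \lambda'=16\pi i\,g^2\eta^4 .
\end{equation}
Thus $g$, $\lambda$, $1-\lambda$ and $\lambda'$ have no zeros, and
$d/d\lambda:=(1/\lambda')\,d/dz$ acts on holomorphic functions on $\HH$.

Now put
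\[
H(x)={}_2F_1(1,\tfrac43;\tfrac53;x)=\sum_{m\ge0}\frac{(4/3)_m}{(5/3)_m}\,x^m,
\qquad \kappa=\frac{\sqrt3}{4\pi}.
\]
The functions to be studied are the densities $\pi_h^{\bar b}$, $\pi_h^b$,
$\nu_h$ of \cite{SKZ}, evaluated at the pair of points $(\lambda(z),1)$:
\begin{equation}\label{dens}
\begin{gathered}
p_{\bar b}=\kappa\,\frac{(1+\lambda)H(\lambda)+2}{3(1-\lambda)},\qquad
p_b=\kappa\,\frac{(1+\lambda)H(1-\lambda)-2}{3(1-\lambda)},\\[3pt]
n=\kappa\,\frac{1+2\lambda-(1-\lambda^2)H(\lambda)}{3(1-\lambda)^2}.
\end{gathered}
\end{equation}
They are defined by these formulas on the imaginary axis and by analytic
continuation elsewhere. The existence of the continuation is proved below.

Let $\LL$ be the set of holomorphic solutions on $\HH$ of
\begin{equation}\label{ode}
3\lambda(1-\lambda)\frac{dy}{d\lambda}+2(1-2\lambda)\,y=2 .
\end{equation}
The equation involves only $\lambda$, so $\Gamma(2)$ acts on $\LL$ by
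$y\mapsto y\circ\gamma$.

\begin{lem}\label{three}
Any two elements of $\LL$ differ by a constant multiple of $g^{-2}$. There are
three distinct elements $y_\infty,y_0,y_{-1}$ of $\LL$, fixed by
$g_1,g_2,g_3$ respectively and given by convergent power series
\begin{align*}
y_\infty&=H(\lambda)=1+\tfrac45\lambda+\cdots
 &&\text{on }D_\infty\cup i\mathbb R_{>0},\\
y_0&=-H(1-\lambda)=-1-\tfrac45(1-\lambda)-\cdots
 &&\text{on }D_0\cup i\mathbb R_{>0},\\
y_{-1}&=-2\lambda^{-1}-\lambda^{-2}-\cdots
 &&\text{on }D_{-1}.
\end{align*}
\end{lem}

\begin{proof}
Since $\lambda(1-\lambda)=16g^3$, equation (\ref{ode}) is equivalent to
\begin{equation}\label{ode2}
\frac{d}{d\lambda}(g^2y)=\frac1{24g}.
\end{equation}
This gives the first assertion. As $\lambda'/g$ has a primitive on $\HH$, it
also shows that a solution on any connected open set extends to $\HH$.

A series $\sum_{m\in\mathbb Z}h_m\lambda^m$ solves (\ref{ode}) when
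\[
2h_0-h_{-1}=2,\qquad (3m+2)h_m=(3m+1)h_{m-1}\quad(m\ne0).
\]
The choice $h_{-1}=0$ gives $H(\lambda)$, convergent for $|\lambda|<1$. The
choice $h_0=0$ gives $-2\lambda^{-1}-\lambda^{-2}-\cdots$, convergent for
$|\lambda|>1$. The equation is unchanged by
$(\lambda,y)\mapsto(1-\lambda,-y)$, so $-H(1-\lambda)$ is a solution for
$|1-\lambda|<1$. By (\ref{lam}), each of the three connected sets in the
statement lies in the open set where its series converges. The series therefore
define elements $y_\ca\in\LL$. Each is fixed by the corresponding $g_j$, since
$g_j$ preserves $D_\ca$ and $\lambda$.

On the imaginary axis $y_\infty>0>y_0$, so $y_\infty\ne y_0$. By (\ref{g}) we
have $g^{-2}=16\pi i\,\eta^4/\lambda'$, whence
\begin{equation}\label{chi}
g^{-2}\circ\gamma=\chi(\gamma)\,g^{-2}\qquad(\gamma\in\Gamma(2)).
\end{equation}
As $\chi(g_1)=\chi(g_2)^{-1}=e^{2\pi i/3}\neq1$, the only fixed point of $g_1$
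in $\LL$ is $y_\infty$, and the only one of $g_2$ is $y_0$. If $y_{-1}$
equalled either of these, it would be fixed by two of $g_1$, $g_2$,
$g_2^{-1}g_1$, hence by all three. It would then equal both, which is
impossible.
\end{proof}

For $y\in\LL$ set
\[
p[y]:=\kappa\,\frac{(1+\lambda)y+2}{3(1-\lambda)}
=\kappa\,\frac{d(\lambda y)}{d\lambda},
\]
the second equality being a rearrangement of (\ref{ode}). Then (\ref{dens})
reads
\begin{equation}\label{dens2}
p_{\bar b}=p[y_\infty],\qquad p_b=-p[y_0],\qquad
n=\frac{\kappa}{(1-\lambda)^2}-p[y_\infty],
\end{equation}
which continues the densities holomorphically to $\HH$. For
$c\in\mathbb C$ we have
\begin{equation}\label{G}
p[y+cg^{-2}]=p[y]+c\,G,\qquad
G:=\kappa\,\frac{1+\lambda}{3(1-\lambda)g^2}
=\kappa\,\frac{d(\lambda g^{-2})}{d\lambda}.
\end{equation}

This is all that Section \ref{hof} requires. Before going on, we record the
link with the formulas of Cardy and Watts. In the form given in
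\cite[(4), (9)]{KZ}, these say that for $0<\lambda<1$
\[
\frac{d\Pi_h}{d\lambda}
=\frac{2\pi\,(\lambda(1-\lambda))^{-2/3}}{\sqrt3\,\Gamma(1/3)^3},\qquad
\frac{d\Pi_{h\bar v}}{d\lambda}
=\frac{(\lambda(1-\lambda))^{-2/3}}{\sqrt3\,\pi}
\int_0^\lambda\frac{dx}{(x(1-x))^{1/3}} .
\]
Put $C=2^{1/3}\pi^2/(3\Gamma(1/3)^3)$ and
$\phi=\frac C2\,\Pi'_{h\bar v}/\Pi'_h$. The next statement is
\cite[Proposition 2.2]{DK}, to which its authors were led by Zagier.

\begin{prop}\label{watts}
The function $\phi$ extends to $\HH$, satisfies $2\phi(i)=C$, and
\begin{gather*}
p_{\bar b}=\phi\,G+\frac{2\kappa}{3(1-\lambda)},\qquad
p_b=(C-\phi)\,G-\frac{2\kappa}{3(1-\lambda)},\\
n=-\phi\,G+\frac{\kappa(1+2\lambda)}{3(1-\lambda)^2}.
\end{gather*}
In particular $p_{\bar b}+p_b=CG$.
\end{prop}

\begin{proof}
On the imaginary axis
$\phi=\frac{2^{1/3}}{12}\int_0^\lambda(x(1-x))^{-1/3}dx$. This is
$\frac{2^{1/3}}{12}B(\frac23,\frac23)=C$ at $\lambda=1$, and half as much at
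$\lambda(i)=\frac12$. By (\ref{g}) and (\ref{ode2}), the functions $\phi$,
$g^2y_\infty$ and $g^2y_0$ have the same derivative. The second tends to $0$
as $\lambda\to0$, and the third as $\lambda\to1$. Hence $g^2y_\infty=\phi$ and
$g^2y_0=\phi-C$. Substitute these in (\ref{dens2}).
\end{proof}

\section{Higher-order forms}\label{hof}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and a
character $\psi$, write $(f|_k\gamma)(z)=(cz+d)^{-k}f(\gamma z)$ and
$f|_{k,\psi}\gamma=\overline{\psi(\gamma)}\,f|_k\gamma$. Let $f$ be
holomorphic on $\HH$ and $\sigma\in\mathrm{SL}_2(\mathbb Z)$. In weight $k$,
we call $f$ \emph{meromorphic} at the cusp $\sigma\infty$ if, for large
$\im z$, the function $f|_k\sigma$ is a Laurent series in some $q^{1/N}$ with
finitely many negative powers. Another scaling matrix for the same cusp only
translates $z$, so it affects neither this property nor the first power of $q$.

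As in \cite{DK}, $f$ is a \emph{weakly holomorphic second-order modular form}
on $\Gamma(2)$ of weight $k$ and type $(\psi_1,\psi_2)$ if it is meromorphic
at every cusp and
\[
f|_{k,\psi_1}(\gamma_1-1)|_{k,\psi_2}(\gamma_2-1)=0
\qquad\text{for all }\gamma_1,\gamma_2\in\Gamma(2).
\]

\begin{thm}\label{main}
Each of $p_{\bar b}$, $p_b$, $n$ is a weakly holomorphic second-order modular
form on $\Gamma(2)$, with weight $0$ and type $(\mathbf 1,\chi)$. Their
expansions at $\infty$, $0$, $-1$ begin with the following powers of $q$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 &\infty&0&-1\\ \hline
p_{\bar b}&1&q^{-5/6}&q^{2/3}\\
p_b&q^{-1/3}&1&q^{2/3}\\
n&q^{1/2}&q^{-1}&q^{2/3}
\end{array}
\]
\end{thm}

\begin{proof}
Let $f$ be one of the three functions and $\gamma\in\Gamma(2)$. For $y\in\LL$
we have $p[y]\circ\gamma=p[y\circ\gamma]$, and $y\circ\gamma-y$ is a multiple
of $g^{-2}$. So (\ref{dens2}) and (\ref{G}) give
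\begin{equation}\label{law}
f\circ\gamma-f\in\mathbb C\,G .
\end{equation}
By (\ref{chi}), $G\circ\gamma=\chi(\gamma)G$. This proves the transformation
law.

By (\ref{lam}), the functions $\lambda$, $1-\lambda$, $1/\lambda$ are, at
$\infty$, $0$, $-1$ respectively, power series in $q^{1/2}$ that begin with
$q^{1/2}$. Taking a cube root in (\ref{g}) shows that $G$ is meromorphic at
these cusps and gives the first row below. Applying
$p[y]=\kappa\,d(\lambda y)/d\lambda$ to the series of Lemma \ref{three} gives
the second, and so the third.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
\text{cusp }\ca&\infty&0&-1\\ \hline
\text{first power in }G&q^{-1/3}&q^{-5/6}&q^{2/3}\\
\text{series for }p[y_\ca]/\kappa&1+\frac85\lambda+\cdots&-\frac15+\cdots
 &\lambda^{-2}+\cdots\\
\text{first power in }p[y_\ca]&1&1&q
\end{array}
\]
For any $y\in\LL$ we have $p[y]=p[y_\ca]+cG$, with $c\ne0$ unless $y=y_\ca$.
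Hence $p[y]$ is meromorphic at $\ca$. In each column $G$ has the smaller
exponent, so $p[y]$ has the first power of $G$ unless $y=y_\ca$. Since the
three $y_\ca$ are distinct, this proves the assertions on
$p_{\bar b}=p[y_\infty]$ and $p_b=-p[y_0]$.

In $n=\kappa(1-\lambda)^{-2}-p_{\bar b}$, the first term begins with $q^{-1}$
at $0$ and with $q$ at $-1$. Therefore $n$ begins with $q^{-1}$ and $q^{2/3}$
there. At $\infty$ we get $n=\kappa(2-\frac85)\lambda+\cdots$, which begins
with $q^{1/2}$.

Any other cusp has a scaling matrix $\gamma\sigma_\ca$ with
$\gamma\in\Gamma(2)$. By (\ref{law}), $f\circ\gamma$ is meromorphic at $\ca$,
so $f$ is meromorphic at $\gamma\ca$.
\end{proof}

\begin{rem}
By (\ref{chi}), the elements $g_1,g_2,g_3$ act on the complex line $\LL$ as
rotations of order $3$ about the distinct points $y_\infty,y_0,y_{-1}$. Thus
$p_{\bar b}$ and $n$ are fixed by $g_1$ but not by $g_2$, and $p_b$ is fixed
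by $g_2$ but not by $g_1$. In particular none of them is
$\Gamma(2)$-invariant.
\end{rem}

\section{Uniqueness theorems}

The characterizations in \cite{KZ,DK} concern \emph{conformal blocks}, which
we regard as series $\sum_{m\ge0}a_me^{\pi i(m+\alpha)z}$ convergent on $\HH$.
We allow $a_0=0$.

Call a holomorphic function $f$ on $\HH$ \emph{tame} if, for some $N$ and for
$\ca=\infty,0,-1$,
\[
f(\sigma_\ca z)=O(e^{N\im z})\qquad(|\re z|\le1,\ \im z\to\infty).
\]
Sums and products of tame functions are tame, and so is any function
meromorphic at the three cusps in some weight. A block whose coefficients grow
polynomially, as assumed in \cite[Theorems 2 and 3]{KZ}, is also tame, because
it is bounded by a power of $1/\im z$ near the real axis.

We approach the cusps along the paths
\[
ir,\qquad i/r=U(-1+ir),\qquad -1+i/r=U^2(ir),
\]
and all limits and bounds below are for $r\to\infty$. If $f$ has first powers
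$q^a,q^b,q^c$ in weight $4$, then along these paths $|f|$ has the exact orders
$e^{-2\pi ar}$, $r^4e^{-2\pi br}$, $r^4e^{-2\pi cr}$.

\begin{lem}\label{zero}
Let $f$ be tame, with $f\circ g_1=f\circ g_2=f$. If $f(ir)$ and $f(i/r)$ are
$o(e^{\pi r})$ and $f(-1+i/r)\to0$, then $f=0$.
\end{lem}

\begin{proof}
Each $f\circ\sigma_\ca$ has period $2$, so it is a holomorphic function of
$t=e^{\pi iz}$ for $0<|t|<1$. By tameness it has at most a pole at $t=0$, and
the bound along the path excludes a pole. Thus $f$ is holomorphic on the
compactification of $\Gamma(2)\backslash\HH$, hence constant. The last
hypothesis makes the constant $0$.
\end{proof}

Set $W=(\lambda')^2/\lambda$ and $K=4\sqrt3\,iC$. By (\ref{g}) and (\ref{G}),
\begin{equation}\label{F0}
F_0:=\frac{\lambda'}{\lambda}\left(\frac{\lambda\eta^4}{\lambda'}\right)'
=\frac{WG}{4\sqrt3\,i}
=\frac{(1+\lambda)\,\lambda'\eta^4}{3\lambda(1-\lambda)} .
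\end{equation}
In weight $2$, the first powers of $\lambda'$ at $\infty,0,-1$ are
$q^{1/2},q^{1/2},q^{-1/2}$ by (\ref{lam}), and those of $\eta^4$ are all
$q^{1/6}$. Together with Theorem \ref{main}, this gives the first powers in
weight $4$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 &\infty&0&-1\\ \hline
F_0&q^{1/6}&q^{1/6}&q^{1/6}\\
Wp_{\bar b}&q^{1/2}&q^{1/6}&q^{1/6}\\
Wn&q&1&q^{1/6}\\ \hline
\lambda'\eta^4&q^{2/3}&q^{2/3}&q^{-1/3}\\
W/(1-\lambda)&q^{1/2}&q^{1/2}&1
\end{array}
\end{equation}
We also need three leading coefficients. At $z=ir$ we have
$\lambda'/\lambda\to\pi i$ and $\eta^4\sim e^{-\pi r/3}$. Applying $S$, at
$z=i/r$ we have $\lambda'/(1-\lambda)\sim\pi ir^2$ and
$\eta^4\sim r^2e^{-\pi r/3}$, and there $n\sim\kappa(1-\lambda)^{-2}$. Hence
\begin{equation}\label{lead}
\begin{gathered}
F_0(ir)\sim\tfrac{\pi i}{3}e^{-\pi r/3},\qquad
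F_0(i/r)\sim\tfrac{2\pi i}{3}r^4e^{-\pi r/3},\\
(Wn)(i/r)\sim-\tfrac{\sqrt3\,\pi}{4}r^4 .
\end{gathered}
\end{equation}

\begin{thm}\label{ThmF}
Let $F=\sum_{m\ge0}b_me^{\pi i(m+1/3)z}$ be a tame block with $b_0=\pi i/3$.
Assume that
\begin{enumerate}
\item[(a)] $F|_4g_2=\chi(g_2)F$ on some curve in $\HH$;
\item[(b)] $F(-1+i/r)$ is bounded;
\item[(c)] $e^{\pi r/3}r^{-4}F(i/r)\to2\pi i/3$.
\end{enumerate}
Then $F=F_0$, a cusp form of weight $4$ and character $\chi$ on $\Gamma(2)$.
\end{thm}

\begin{proof}
By (\ref{F0})--(\ref{lead}), $F_0$ is such a cusp form and satisfies all the
hypotheses. The function $f=(F-F_0)/(\lambda'\eta^4)$ is tame. It is fixed by
$g_1$ because of the form of the series, and by $g_2$ because (a) extends to
$\HH$ by the identity theorem. Along the three paths, $F-F_0$ is
$o(e^{-\pi r/3})$, $o(r^4e^{-\pi r/3})$ and $O(1)$. By (\ref{table}), Lemma
\ref{zero} applies, and $f=0$.
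\end{proof}

\begin{thm}\label{ThmP}
Let $F$ be as in Theorem \ref{ThmF}, let
$P=\sum_{m\ge0}a_me^{\pi i(m+1)z}$ be a tame block, and let $A\in\mathbb C$.
Assume that
\begin{enumerate}
\item[(a)] $(P+AF)|_4g_2=P+AF$ on some curve in $\HH$;
\item[(b)] $P(-1+i/r)$ is bounded.
\end{enumerate}
Then:
\begin{enumerate}
\item[(i)] if $A=-K$ and $P(i/r)$ is bounded, $P=Wp_{\bar b}$ and
$KF-P=Wp_b$;
\item[(ii)] if $A=K$ and $r^{-4}P(i/r)\to-\sqrt3\,\pi/4$, $P=Wn$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{watts} and (\ref{F0}) give $KF=Wp_{\bar b}+Wp_b$, so the
second claim in (i) follows from the first. Let $L=Wp_{\bar b}$ in case (i)
and $L=Wn$ in case (ii). Then
\[
L+AF=-Wp_b\qquad\text{or}\qquad L+AF=Wp_b+\kappa W(1-\lambda)^{-2},
\]
respectively. Since $g_1$ fixes $y_\infty$ and $g_2$ fixes $y_0$, we have
$L|_4g_1=L$ and $(L+AF)|_4g_2=L+AF$. With (\ref{table}) and (\ref{lead}),
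this shows that $L$ satisfies all the hypotheses on $P$.

It follows that $f=(1-\lambda)(P-L)/W$ is tame and fixed by $g_1$ and $g_2$.
Along the three paths, $P-L$ is $o(1)$, $o(r^4)$ and $O(1)$. By
(\ref{table}), Lemma \ref{zero} applies, and $P=L$.
\end{proof}

\begin{rem}\label{growth}
Theorems 4.2 and 4.5 of \cite{DK} do not assume tameness. Their proofs infer
vanishing at a cusp from decay along one path, but such decay does not exclude
an essential singularity. Indeed,
$\lambda(-1+i/r)=1-1/\lambda(ir)\sim-e^{\pi r}/16$, so $e^\lambda$ decays
doubly exponentially along the third path. For every $c\in\mathbb C$, the
substitutions
\[
F\mapsto F+c\,\lambda'\eta^4e^{\lambda}\quad\text{in Theorem \ref{ThmF}},
\qquad
P\mapsto P+c\,(\lambda')^2e^{\lambda}\quad\text{in Theorem \ref{ThmP}}
\]
preserve all hypotheses except tameness, whatever the values of the
constants. So uniqueness fails without a growth condition. No weaker condition
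could admit more functions and still give the conclusions, since $F_0$,
$Wp_{\bar b}$ and $Wn$ are tame.
\end{rem}

\begin{rem}\label{constants}
In \cite{DK} the limit in (c) is $-\frac43\,2^{1/3}\pi^2$, whereas
(\ref{lead}) shows that its value for $F_0$ is $2\pi i/3$. The values of $A$
there are $\mp C$. They must be $\mp K$: as $F_0|_4g_2\ne F_0$, only one $A$
can make $L+AF_0$ invariant under $g_2$. Lastly, \cite{DK} requires
$a_0\neq0$, which by (\ref{table}) would exclude $Wn$. None of this affects
Proposition \ref{watts} or Theorem \ref{main}.
\end{rem}

\end{document}
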